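\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[]{Poissonian low-discrepancy sequences in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a sequence in $[0,1)^d$ be as evenly distributed as the Halton sequence and still look like independent random points at the scale of nearest neighbors? For $d=1$, low-discrepancy sequences with Poissonian pair correlation were recently found by Porath and by Tan, Zhang and Zhou. We settle the problem for every $d \geq 2$: there is a sequence with
$$ \mbox{star discrepancy} \leq c\, \frac{(\log N)^d}{N}$$
whose correlations of all orders are Poissonian, for windows of every aspect ratio. It is obtained by shuffling independently scrambled copies of a Halton or Faure sequence. The proof combines discrepancy estimates for very small boxes with martingale inequalities.
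\end{abstract}

\maketitle

\section{Introduction and Results}
\subsection{Introduction}
Let $x=(x_n)_{n=1}^{\infty}$ be a sequence in the cube $[0,1)^d$, which we identify with the torus. There are two standard ways of asking whether it is well distributed. The first one is global and is measured by the (unnormalized) star discrepancy
$$ \Delta_N(x) = \sup_{u \in [0,1]^d} \big| \#\left\{ n \leq N: x_n \in [0,u_1) \times \dots \times [0,u_d) \right\} - N u_1 \cdots u_d \big|.$$
One speaks of a \emph{low-discrepancy sequence} if $\Delta_N(x) = \mathcal{O}((\log N)^d)$, the bound attained by the classical constructions of Halton \cite{halton}, Sobol', Faure \cite{faure} and Niederreiter \cite{nied}. The second one is local. Following Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{hklsu}, the sequence has \emph{Poissonian pair correlation} if, for every $s>0$,
$$ \lim_{N \rightarrow \infty} \frac{1}{N} \#\left\{ 1 \leq n \neq n' \leq N: \|x_n - x_{n'}\|_{\infty} \leq \frac{s}{N^{1/d}} \right\} = (2s)^d,$$
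where distances are taken on the torus.

The two requirements pull in opposite directions. Independent random points satisfy the second one, but their discrepancy is of order $\sqrt{N}$. The classical one-dimensional low-discrepancy sequences are too rigid to satisfy it, see Larcher and Stockinger \cite{ls} and Becher, Carton and Mollo Cunningham \cite{bcm}. On the unit interval, the two properties were only recently shown to be compatible.

\begin{theorem}[Porath \cite{porath}; Tan, Zhang and Zhou \cite{tzz}, 2026]
There is a sequence in $[0,1)$ with $\Delta_N = \mathcal{O}(\log N)$ that has Poissonian pair correlation.
\end{theorem}

The natural candidates also fail when $d \geq 2$. This was shown for Kronecker sequences in \cite{hklsu}, and for Halton and Niederreiter sequences by Hofer and Kaltenb\"ock \cite{hk}. Wei{\ss} \cite{weiss} proved that low-discrepancy sequences have Poissonian pair statistics at scales that are larger than $N^{-1/d}$ by a power of $N$, and argued that the search for an example should continue. Schmiedt and Wei{\ss} \cite{sw} point out that no example is known in any dimension $d \geq 2$. They obtain Poissonian pair correlation by adding random errors to a Kronecker sequence, but do not obtain low discrepancy. As far as we know, the problem has remained open for every $d \geq 2$.

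\subsection{Main result}
We construct such sequences in all dimensions $d \geq 2$, with a much stronger local property. A \emph{box} is a product of $d$ bounded intervals of positive length. A \emph{shape} at time $N$ is a vector $\delta \in (0,1]^d$ with $\delta_1 \cdots \delta_d = 1/N$, and we write $\delta J = \{(\delta_1 y_1, \dots, \delta_d y_d): y \in J\}$. For $k \geq 2$ and boxes $J_2, \dots, J_k \subset \mathbb{R}^d$, let
$$ F_N(\delta) = \frac{1}{N} \#\left\{ (n_1, \dots, n_k): x_{n_a} \in x_{n_1} + \delta J_a \bmod 1 ~\mbox{ for all }~ 2 \leq a \leq k \right\},$$
where $n_1, \dots, n_k \leq N$ are distinct. We call the sequence \emph{fully Poissonian} if
$$ \lim_{N \rightarrow \infty} F_N(\delta^{(N)}) = |J_2| \cdots |J_k|$$
for all $k$, all boxes and all sequences of shapes with $\max_i \delta_i^{(N)} \rightarrow 0$. Poissonian pair correlation is the special case $k=2$, $J_2 = [-s,s]^d$ and $\delta_i = N^{-1/d}$.

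\begin{theorem}\label{thm:main}
For every $d \geq 2$, there is a fully Poissonian sequence $x$ in $[0,1)^d$ with
$$ \Delta_N(x) = \mathcal{O}\big( (\log N)^d \big).$$
In particular, low-discrepancy sequences with Poissonian pair correlation exist in every dimension $d \geq 2$.
\end{theorem}

One might try to randomize a good sequence inside small cells. The difficulty is that an interval has only two endpoints, while the boundary of a box in dimension $d \geq 2$ meets polynomially many cells. We therefore leave the good sequence intact and superimpose many copies of it.

\subsection{Shuffling scrambled copies}
Fix bases $b_1, \dots, b_d \geq 2$. An \emph{elementary interval} of level $\ell \geq 0$ in coordinate $i$ is an interval $[a b_i^{-\ell}, (a+1) b_i^{-\ell}) \subset [0,1)$ with $a$ an integer. An \emph{elementary box} is a product of elementary intervals. We call a sequence $z$ \emph{stratified} if, for every elementary box $Q$ and every integer $t \geq 0$,
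$$ \mbox{exactly one of} \quad z_{tq+1}, \dots, z_{tq+q} \quad \mbox{lies in } Q, \mbox{ where } q = 1/|Q|.$$
There are two classical examples. The Halton sequence in pairwise coprime bases is stratified by the Chinese Remainder Theorem. If all bases are equal to $b$, then stratified sequences are known as $(0,d)$-sequences, and Faure \cite{faure} constructed one for every prime $b \geq d$.

We use the scrambling of Owen \cite{owen}. For every coordinate $i$ and every finite word $v$ in the digits $0, \dots, b_i-1$, let $\pi_{i,v}$ be a uniformly random permutation of these digits, all of them independent. A \emph{scrambled copy} of $z$ arises by changing the base $b_i$ expansion of the $i$-th coordinate of every point according to
$$ 0.v_1 v_2 v_3 \ldots \quad \longmapsto \quad 0.\pi_{i,\emptyset}(v_1)\, \pi_{i,v_1}(v_2)\, \pi_{i,v_1v_2}(v_3) \ldots$$
Take independent scrambled copies, numbered $0,1,2,\dots$, and a deterministic map $\gamma: \mathbb{N} \rightarrow \mathbb{N}_{\geq 0}$. The corresponding \emph{shuffle} is the sequence in which $x_n$ is the first unused term of copy $\gamma(n)$. At time $N$, copy $j$ has contributed $M_j = \#\{n \leq N: \gamma(n) = j\}$ points. Only the number of copies in use and the largest share will matter:
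$$ R(N) = \#\{j: M_j > 0\} \qquad \mbox{and} \qquad \eta(N) = \max_j \frac{M_j}{N}.$$

\begin{theorem}\label{thm:shuffle}
Let $d \geq 2$ and let $x$ be a shuffle of scrambled copies of a stratified sequence. The following statements hold almost surely.
\begin{enumerate}
\item If $\eta(N) \rightarrow 0$ and $R(N) \leq (\log N)^{\mathcal{O}(1)}$, then $x$ is fully Poissonian.
\item For a constant $c$ that depends only on the bases and all large $N$,
$$ \Delta_N(x) \leq c \, \big(R(N) + \log N\big) (\log N)^{d-1}.$$
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{thm:main}, set $\gamma(n) = n \bmod (\ell+1)$ for $2^{\ell} \leq n < 2^{\ell+1}$. Then
$$ R(N) \leq 1 + \log_2 N \qquad \mbox{and} \qquad M_j \leq \sum_{0 \leq \ell \leq \log_2 N} \left( \frac{2^{\ell}}{\ell+1} + 1\right) = \mathcal{O}\left( \frac{N}{\log N} \right).$$
Coordinate projections of stratified sequences are stratified. Thus every projection of this sequence onto two or more coordinates is again a fully Poissonian low-discrepancy sequence in its own dimension.

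For equal bases there is a second construction, in which even the leading constant survives. Let $\Delta_{b,d}(N)$ be the supremum of $\Delta_M(z)$ over all $M \leq N$ and all $(0,d)$-sequences $z$ in base $b$. For example, for odd $b$ it is known \cite[Theorem 4.17]{nied} that
$$ \Delta_{b,d}(N) \leq \frac{1}{d!} \left( \frac{b-1}{2 \log b} \right)^d (\log N)^d + \mathcal{O}\big((\log N)^{d-1}\big).$$
Let $w: \mathbb{N} \rightarrow \mathbb{N}$ be nondecreasing and unbounded with $w(\ell) \leq \ell$; it may grow arbitrarily slowly. Cut $\mathbb{N}$ into $w(1)$ blocks of length $b$, followed by $w(2)$ blocks of length $b^2$, and so on. The \emph{restarted sequence} is the shuffle that uses a new copy in each block.

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[x=0.11cm]
\foreach \p/\q in {0/2,2/6,6/10,10/18,18/26,26/34,34/50,50/66,66/82,82/98}
  \draw [ultra thick] (\p+0.3,0) -- (\q-0.3,0);
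\end{tikzpicture}
\end{center}
\caption{The first ten blocks for $b=2$ and $w(\ell) = \ell$.}
\end{figure}

\begin{theorem}\label{thm:restart}
Let $d \geq 2$. Almost surely, a restarted $(0,d)$-sequence $x$ in base $b$ is fully Poissonian and satisfies, with $m = \lceil \log_2 N \rceil$,
$$ \Delta_N(x) \leq \Delta_{b,d}(N) + \mathcal{O}\big( \sqrt{w(m)} \cdot m^{d-1/2} \big).$$
\end{theorem}

\subsection{Small scales and related ideas}
Our small box estimate is modeled on a result of Cl\'ement and Steinerberger \cite{cs}. In their work on stick breaking, they show that the van der Corput sequence has counting error $\mathcal{O}(\log r)$ on intervals of length $r/N$. The error is thus governed by the number of points one expects to see and not by $N$. Lemma \ref{lem:box} below is the same principle for boxes. It shows that a single copy puts only a bounded number of points into a window of volume $\mathcal{O}(1/N)$, where the global estimate would allow $(\log N)^d$. This puts us in the situation of the classical theorem that a superposition of many sparse independent point processes is nearly Poisson (Palm, Khintchine, Grigelionis \cite{grig}).

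Since the number of copies has to tend to infinity, the triangle inequality cannot give low discrepancy. What saves us is that independent copies are bad on different boxes. The moment estimate behind this is a relative of the $L^q$ and exponential Orlicz bounds for digital nets due to Skriganov \cite{skr} and Bilyk and Markhasin \cite{bm}. Unions of independently randomized point sets were used by Dick and Pillichshammer \cite{dp} to control the dependence of the discrepancy on the dimension. Our discrepancy estimates need two coordinates and do not reprove Theorem 1. The constructions are random, and it would be interesting to find an arithmetic example.

\section{Proof of the Poissonian statistics}
\subsection{A Small Box Lemma}
We start with a deterministic fact that is used in all the proofs. Each side of a box that is not elementary costs one logarithm, and it is the logarithm of the expected number of points.

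\begin{lemma}[Small Box Lemma]\label{lem:box}
Let $z$ be stratified, let $J \subset [0,1)^d$ be a box with at most $\nu$ sides that are not elementary, let $M \geq 1$ and $r = M |J|$. Then
$$ \big| \#\{n \leq M: z_n \in J\} - r \big| \leq c \, (\log (2+r))^{\nu},$$
where $c$ depends only on the bases. For $\nu = 0$, the left side is at most $1$. If all bases are equal to $b$, if $M$ is a power of $b$ and if $\nu \geq 1$, then the exponent $\nu$ can be replaced by $\nu - 1$.
\end{lemma}

\begin{proof}
We refer to the left side as the error of $J$ and use induction on $\nu$. If $\nu = 0$, then $J$ contains $\lfloor r \rfloor$ or $\lceil r \rceil$ points by the definition of a stratified sequence.

The induction for the last statement starts at $\nu = 1$. Say $J = J_1 \times J'$ with $J'$ elementary. If $|J'| \leq 1/M$, then $[0,1) \times J'$ contains at most one point and $r \leq 1$, so the error is at most 1. Otherwise we cut $[0,1) \times J'$ along the first coordinate into elementary boxes of volume $1/M$. Each contains exactly one point, and at most two of them meet $J$ without being contained in it. The error is then at most 2.

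The induction step is the same for both statements. Say $J = J_1 \times J'$ with $J_1$ not elementary. Let $\ell_0$ be the smallest level with $b_1^{-\ell_0} \leq |J_1|$ and let
$$\ell_1 = \ell_0 + \lceil \log_{b_1}(2+r) \rceil.$$
Let $U$ be the union of the elementary intervals of level $\ell_1$ that are contained in $J_1$. The maximal elementary subintervals of $U$ form a partition of $U$ and have levels between $\ell_0$ and $\ell_1$. There are at most $2b_1$ on each level, because the parent of such an interval has an endpoint of $U$ in its interior. Hence $U \times J'$ is a disjoint union of $\mathcal{O}(\log(2+r))$ boxes of volume at most $|J|$ to which the induction hypothesis applies.

The set $J_1 \setminus U$ consists of at most two pieces, each contained in an elementary interval $I$ of level $\ell_1$. Since $M|I \times J'| \leq r/(2+r)$, such a piece contributes at most 1 plus the error of $I \times J'$, to which the induction hypothesis also applies. Adding up the contributions completes the step.
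\end{proof}

Next, we record the standard properties of scrambling. For one copy, let $\mathcal{F}_{i,\ell}$ be the $\sigma$-algebra generated by all permutations in coordinates other than $i$, together with those $\pi_{i,v}$ for which $v$ has length less than $\ell$.

\begin{lemma}[Owen \cite{owen}]\label{lem:owen}
A scrambled copy of a stratified sequence is almost surely stratified, and each of its points is uniformly distributed in $[0,1)^d$. Given $\mathcal{F}_{i,\ell}$, the elementary interval of level $\ell$ containing the $i$-th coordinate of a point is determined, and this coordinate is uniformly distributed in it.
\end{lemma}

\begin{proof}
The digits of one point are treated by distinct, independent permutations. The new digits are therefore independent and uniform. In coordinate $i$, the first $\ell$ of them are $\mathcal{F}_{i,\ell}$-measurable and the others are independent of $\mathcal{F}_{i,\ell}$. Almost surely no new expansion ends in an infinite string of the largest digit, and we discard the outcomes in which one does. Then the scrambling acts on the elementary intervals of each level by a permutation, which preserves the property of being stratified.
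\end{proof}

Now consider a shuffle at time $N$ and abbreviate $R = R(N)$ and $\eta = \eta(N)$. Sums over $j$ run over the $R$ copies in use. Let $Y_j(W)$ be the number of points among $x_1, \dots, x_N$ that come from copy $j$ and lie in $W$. A box $W$ on the torus splits into at most $2^d$ boxes in the cube (a degenerate piece can be enclosed in an arbitrarily thin box). Thus Lemma \ref{lem:box} gives
\begin{equation}\label{eq:global}
Y_j(W) = M_j |W| + \mathcal{O}\big((\log N)^d\big)
\end{equation}
and, for every fixed $K$,
\begin{equation}\label{eq:local}
Y_j(W) = \mathcal{O}_K(1) \qquad \mbox{whenever} \quad |W| \leq K/N.
\end{equation}

\subsection{The expected number of tuples}
For the rest of \S 2 we assume that $\eta \rightarrow 0$ and $R \leq (\log N)^{\mathcal{O}(1)}$. Fix $k \geq 2$, $s \geq 1$ and boxes $J_2, \dots, J_k \subset [-s,s]^d$. Constants and the meaning of `large $N$' may depend on these data, on the bases and on $\gamma$, but not on the shape.

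Let $\delta$ be a shape with $\varepsilon = \max_i \delta_i \leq 1/(8s)$. After relabeling the coordinates, $\delta_1$ is its smallest entry. Since $\delta_i^2 \geq \delta_1 \delta_i \geq 1/N$ for $i \geq 2$, we have
$$ \delta_1 \leq N^{-1/d} \qquad \mbox{and} \qquad \delta_i \geq N^{-1/2} \quad \mbox{for } i \geq 2.$$
Choose the integer $h$ so that $H = b_1^h$ satisfies $N^{1/(2d)} \leq H < b_1 N^{1/(2d)}$. Let $\mathcal{G}$ be generated by the $\sigma$-algebras $\mathcal{F}_{1,h}$ of all copies. Given $\mathcal{G}$, the copies are still independent, and each point can only move in the first coordinate, inside an interval of length $1/H$. The idea is that these intervals are much longer than the window, which produces the correct mean, while there are many of them, which produces concentration.

\begin{lemma}\label{lem:mean}
For large $N$ we have, almost surely and with a deterministic constant,
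$$ \E \left[ F_N(\delta) \mid \mathcal{G} \right] = |J_2| \cdots |J_k| + \mathcal{O}\left( \eta^{1/d} + \varepsilon + \frac{1}{\log N} \right).$$
\end{lemma}

\begin{proof}
Set
$$ L = \min\left\{ \eta^{-1/d}, \varepsilon^{-1}, \log N \right\} \qquad \mbox{and} \qquad \rho = R N^{-1/(2d)} (\log N)^d.$$
Then $L \geq 1$ and $\eta + \rho = \mathcal{O}(1/L)$. We have to show that the error is $\mathcal{O}(1/L)$.

\emph{One window.} Let $W = V \times W'$ be a fixed box on the torus whose first side has length $|V| \leq 2s \delta_1$, and let $p_j(W) = \E[Y_j(W) \mid \mathcal{G}]$. We sum over the elementary intervals $I$ of level $h$ and use Lemma \ref{lem:owen} and \eqref{eq:global} to get
$$ p_j(W) = \sum_I H \, |V \cap I| \, Y_j(I \times W') = M_j |W| + \mathcal{O}\big( H \delta_1 (\log N)^d \big).$$
Therefore, uniformly in $W$,
\begin{equation}\label{eq:p}
\sum_j p_j(W) = N|W| + \mathcal{O}(\rho) \qquad \mbox{and} \qquad \max_j p_j(W) \leq \eta N |W| + \mathcal{O}(\rho).
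\end{equation}

\emph{Interior points.} Let $h_i \geq 0$ be the smallest level with $b_i^{-h_i} \leq L \delta_i$. Since $L \delta_i \leq 1$, we have $b_i^{h_i} \leq b_i/(L\delta_i)$. The elementary boxes with levels $h_1, \dots, h_d$ will be called cells. Their volume is at most $L^d/N \leq 1/\max_j M_j$, so a cell contains at most one of the points contributed by each copy. We call $x_n$ \emph{interior} if $x_n + \delta[-s,s]^d$ lies in a single cell.

If $x_n$ is not interior, then for some $i$ its $i$-th coordinate is within $s\delta_i$ of a multiple of $b_i^{-h_i}$. For large $N$ we have $L \delta_1 \leq 1/H$ and thus $h_1 \geq h$. For $i=1$, the conditional probability of this event is therefore at most $2s\delta_1 b_1^{h_1} = \mathcal{O}(1/L)$. For $i \geq 2$, the points in question lie in $b_i^{h_i}$ slabs of width $2s\delta_i$. By \eqref{eq:global} and $\delta_i \geq N^{-1/2}$, their number is at most
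$$ b_i^{h_i} \left( 2 s \delta_i N + \mathcal{O}\big(R (\log N)^d\big) \right) = \mathcal{O}\left( \frac{N}{L} + \rho N \right).$$
Given $\mathcal{G}$, the expected number of points that are not interior is thus $\mathcal{O}(N/L)$.

\emph{Tuples with a given first point.} Let $T_n$ be the number of tuples counted by $F_N(\delta)$ that have $n_1 = n$. We condition on $\mathcal{G}$ and on the entire copy $j_1 = \gamma(n)$, and write $\E'$ for the conditional expectation. This decides whether $x_n$ is interior and fixes the windows
$$ W_a = x_n + \delta J_a \quad \subset \quad W = x_n + \delta[-s,s]^d.$$
The other copies remain independent, with the same distribution as given $\mathcal{G}$ alone. By \eqref{eq:local}, there is a constant $C$ with $Y_j(W) \leq C$ for all $j$. The inequality $e^y \leq 1 + e^C y$ for $0 \leq y \leq C$ and \eqref{eq:p} show that
$$ \E' \exp\Big( \sum_j Y_j(W) \Big) \leq e^C \exp\Big( e^C \sum_{j \neq j_1} p_j(W) \Big) = \mathcal{O}(1).$$
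Since $T_n \leq (\sum_j Y_j(W))^{k-1}$, we have $\E' T_n = \mathcal{O}(1)$ in all cases.

If $x_n$ is interior, then all points in $W$ come from different copies, and so
$$ \E' T_n = \sum p_{j_2}(W_2) \cdots p_{j_k}(W_k),$$
where the sum runs over all $j_2, \dots, j_k$ such that $j_1, \dots, j_k$ are distinct. Without this restriction, the sum would be $\prod_{a=2}^k (|J_a| + \mathcal{O}(\rho))$ by \eqref{eq:p}. The terms in which two of $j_1, \dots, j_k$ coincide add up to at most
$$ k^2 \cdot \max_j p_j(W) \cdot \Big( \sum_j p_j(W) \Big)^{k-2} = \mathcal{O}(\eta + \rho).$$
Hence $\E' T_n = |J_2| \cdots |J_k| + \mathcal{O}(1/L)$ whenever $x_n$ is interior. We now take the expectation given $\mathcal{G}$ and average over $n \leq N$. The points that are not interior change the result by $\mathcal{O}(1/L)$, and the lemma follows.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:shuffle}}
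We use McDiarmid's inequality \cite{mcd}: if $F$ is a function of $P$ independent random variables, and changing one of them changes $F$ by at most $\beta$, then
\begin{equation}\label{eq:mcd}
\Prob\left( |F - \E F| > \lambda \right) \leq 2 \exp\left( - \frac{2\lambda^2}{P \beta^2} \right).
\end{equation}

\begin{proof}
We keep the setting of \S 2.2 and condition on $\mathcal{G}$. For each copy $j$ in use and each word $v$ of length $h$, collect the permutations $\pi_{1,v'}$ of that copy for which $v'$ begins with $v$ into a single random variable. Then $F_N(\delta)$ is a function of $RH$ independent variables. The variable $(j,v)$ only affects those points of copy $j$ whose first coordinate began with $v$ before scrambling, and there are at most $M_j/H + 1 \leq 2N/H$ of these. Each point depends on just one variable. The null set in Lemma \ref{lem:owen} can therefore be discarded from each variable separately, and \eqref{eq:local} holds for all remaining values.

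If a counted tuple contains $n$ in any position, then all of its points lie in the box $x_n + \delta[-2s,2s]^d$. By \eqref{eq:local}, this box contains $\mathcal{O}(R)$ points. Every point thus belongs to $\mathcal{O}(R^{k-1})$ counted tuples, and changing one variable changes $F_N(\delta)$ by $\mathcal{O}(R^{k-1}/H)$. For large $N$, \eqref{eq:mcd} gives
\begin{align*}
\Prob\left( \big| F_N(\delta) - \E[F_N(\delta) \mid \mathcal{G}] \big| > \frac{1}{\log N} \right) &\leq 2 \exp\left( - \frac{cH}{R^{2k-1} (\log N)^2} \right) \\
&\leq \exp\big( - N^{1/(3d)} \big).
\end{align*}

It remains to treat all shapes and all boxes at once. We return to the original labeling of the coordinates and call a shape \emph{special} if its first $d-1$ entries are integer powers of $1+1/N$. All entries of a shape lie in $[1/N,1]$, so there are $\mathcal{O}((N \log N)^{d-1})$ special shapes. By Lemma \ref{lem:mean} and the Borel--Cantelli Lemma, the following holds almost surely. For every $k$, every integer $s \geq 1$ and every choice of boxes in $[-s,s]^d$ with rational corners,
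\begin{equation}\label{eq:special}
F_N(\delta) = |J_2| \cdots |J_k| + \mathcal{O}\left( \eta^{1/d} + \max_i \delta_i + \frac{1}{\log N} \right)
\end{equation}
for all large $N$ and all special shapes with $\max_i \delta_i \leq 1/(8s)$.

Now let the boxes $J_a$ and the shapes $\delta = \delta^{(N)}$ be arbitrary, with $\max_i \delta_i \rightarrow 0$. Rounding up the first $d-1$ entries and adjusting the last one gives a special shape $\delta'$ with $\delta_i'/\delta_i = 1 + \mathcal{O}(1/N)$. Choose closed boxes $J_a^{\pm}$ with rational corners such that $J_a^-$ lies in the interior of $J_a$ and the closure of $J_a$ lies in the interior of $J_a^+$. For large $N$,
$$ \delta' J_a^- \subset \delta J_a \subset \delta' J_a^+.$$
By \eqref{eq:special}, every limit point of $F_N(\delta^{(N)})$ lies between $\prod_a |J_a^-|$ and $\prod_a |J_a^+|$. Both products can be made arbitrarily close to $\prod_a |J_a|$.
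\end{proof}

\section{Proof of the discrepancy bounds}
\subsection{A Moment Lemma}
In this section, constants depend only on the bases. Let $N \geq 2$ and $m = \lceil \log_2 N \rceil$, and let $\Gamma$ be the set of $u \in [0,1]^d$ such that $u_i$ is a multiple of $b_i^{-m}$ for every $i$. Then
$$ \# \Gamma \leq e^{c_0 m}$$
for a constant $c_0$. Every box $[0,u) = [0,u_1) \times \dots \times [0,u_d)$ lies between two such boxes with corners in $\Gamma$ whose volumes differ by at most $d/N$. Restricting the supremum in the definition of $\Delta_N$ to $\Gamma$ therefore changes it by at most $d$.

Fix $u \in \Gamma$; we may assume that all $u_i > 0$. We split the indicator function of $[0,u_i)$ according to scales. Let $g_{i,\ell}(y)$ be its average over the elementary interval of level $\ell$ that contains $y$, and set
$$ \phi_{i,0} = g_{i,0} = u_i \qquad \mbox{and} \qquad \phi_{i,\ell} = g_{i,\ell} - g_{i,\ell-1} \quad \mbox{for } 1 \leq \ell \leq m.$$
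These functions have three properties.
\begin{enumerate}
\item[(a)] Their sum over $0 \leq \ell \leq m$ is the indicator function of $[0,u_i)$.
\item[(b)] For $\ell \geq 1$, the function $\phi_{i,\ell}$ has mean zero on every elementary interval of level $\ell - 1$.
\item[(c)] The function $\phi_{i,\ell}$ is a linear combination of at most $b_i$ indicator functions of elementary intervals of level $\ell$, with coefficients in $[-1,1]$.
\end{enumerate}
For (c), note that $\phi_{i,\ell}$ with $\ell \geq 1$ vanishes on every elementary interval of level $\ell-1$ that does not contain $u_i$. For one scrambled copy $(y_n)_{n=1}^{\infty}$ and $M \leq N$, write
$$ D = \#\{n \leq M: y_n \in [0,u)\} - M u_1 \cdots u_d.$$
Lemma \ref{lem:box} gives $D = \mathcal{O}(m^d)$. We show that $D$ has an exponential tail on the smaller scale $m^{d-1}$. The tool is an inequality of Rio \cite[Proposition 2.1 and Theorem 2.1]{rio}: if $q \geq 2$ and $\xi_0, \dots, \xi_m \in L^q$ are adapted to a filtration $(\mathcal{F}_{\ell})$, with $\E[\xi_{\ell} \mid \mathcal{F}_{\ell-1}] = 0$ for $\ell \geq 1$, then
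\begin{equation}\label{eq:rio}
\| \xi_0 + \dots + \xi_m \|_q^2 \leq (q-1) \left( \|\xi_0\|_q^2 + \dots + \|\xi_m\|_q^2 \right).
\end{equation}

\begin{lemma}[Moment Lemma]\label{lem:moment}
Let $d \geq 2$ and $K = b_1 \cdots b_d \, (m+1)^{d-1}$. Then
$$ \E \exp\left( \frac{|D|}{2eK} \right) \leq 2.$$
\end{lemma}

\begin{proof}
For $\kappa \in \{0, \dots, m\}^d$, let $\Phi_{\kappa}(t_1, \dots, t_d) = \phi_{1,\kappa_1}(t_1) \cdots \phi_{d,\kappa_d}(t_d)$ and
$$ X_{\kappa} = \sum_{n=1}^{M} \Phi_{\kappa}(y_n) - M \int_{[0,1)^d} \Phi_{\kappa}.$$
By (a), we have $D = \sum_{\kappa} X_{\kappa}$. By (c) and the case $\nu = 0$ of Lemma \ref{lem:box}, we have $|X_{\kappa}| \leq B$, where $B = b_1 \cdots b_d$. For each $i$, the variable $X_{\kappa}$ is $\mathcal{F}_{i,\kappa_i}$-measurable. If $\kappa_i \geq 1$, then (b) and Lemma \ref{lem:owen} show that $\int \Phi_{\kappa} = 0$ and
$$ \E \left[ X_{\kappa} \mid \mathcal{F}_{i,\kappa_i - 1} \right] = 0.$$
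In other words, the $X_{\kappa}$ are martingale differences in each index separately. Fix $\kappa_3, \dots, \kappa_d$. We apply \eqref{eq:rio} first with the filtration $(\mathcal{F}_{1,\ell})$ and then with $(\mathcal{F}_{2,\ell})$:
$$ \Big\| \sum_{\kappa_1, \kappa_2} X_{\kappa} \Big\|_q^2 \leq (q-1) \sum_{\kappa_1} \Big\| \sum_{\kappa_2} X_{\kappa} \Big\|_q^2 \leq (q-1)^2 (m+1)^2 B^2.$$
The triangle inequality in the remaining $d-2$ indices gives $\|D\|_q \leq (q-1) K$ for $q \geq 2$. In particular $\|D\|_1 \leq \|D\|_2 \leq K$, so that $\|D\|_q \leq qK$ for all integers $q \geq 1$. Since $q^q \leq e^q q!$, we conclude that
$$ \E \exp\left( \frac{|D|}{2eK} \right) \leq 1 + \sum_{q=1}^{\infty} \frac{q^q}{(2e)^q \, q!} \leq 2. \qedhere$$
\end{proof}

\subsection{Proof of the second part of Theorem \ref{thm:shuffle}}
\begin{proof}
For $u \in \Gamma$, let $D_j(u)$ be the quantity $D$ for copy $j$ and $M = M_j$. The counting error of $x_1, \dots, x_N$ in $[0,u)$ is $\sum_j D_j(u)$, a sum of $R = R(N)$ independent terms. Lemma \ref{lem:moment} and Markov's inequality give
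$$ \Prob\Big( \sum_j |D_j(u)| > 2eK\lambda \Big) \leq 2^R e^{-\lambda}.$$
We take $\lambda = R + (c_0+2)m$. The probability that this event occurs for some $u \in \Gamma$ is at most $e^{-2m} \leq N^{-2}$. By the Borel--Cantelli Lemma, almost surely and for all large $N$,
$$ \Delta_N(x) \leq d + 2eK \big( R + (c_0+2) m \big) \leq c \, (R + \log N) (\log N)^{d-1}.$$
This completes the proof of Theorem \ref{thm:shuffle} and thus of Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of the Theorem for restarted sequences}
A completed block has a length that is a power of $b$, which saves one logarithm in Lemma \ref{lem:box}. We combine this with cancellation between the blocks, in the form of the Azuma--Hoeffding inequality (see \cite{mcd}): a sum of $P$ mean zero martingale differences, each bounded by $\beta$, exceeds $\lambda$ in absolute value with probability at most $2\exp(-\lambda^2/(2P\beta^2))$.

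\begin{proof}[Proof of Theorem \ref{thm:restart}]
A block that is complete at time $N$ has length $b^{\ell}$ with $\ell \leq m$. There are thus at most $m \, w(m)$ complete blocks, and $R(N) \leq m^2 + 1$. If $N$ lies in a block of length $b^{\ell}$ with $\ell \geq 2$, then $N \geq w(\ell-1) b^{\ell-1}$ and
$$ \eta(N) \leq \frac{b^{\ell}}{N} \leq \frac{b}{w(\ell-1)},$$
which tends to 0. By Theorem \ref{thm:shuffle}, the sequence is almost surely fully Poissonian.

Fix $u \in \Gamma$ and write $[0,u) = [0,u_1) \times J'$. Consider a complete block $y_1, \dots, y_M$ and write $y_n = (y_{n,1}, y_n')$. By (a), its counting error is $D = Z_0 + \dots + Z_m$, where
$$ Z_{\ell} = \sum_{n=1}^{M} \phi_{1,\ell}(y_{n,1}) \, \mathbf{1}_{J'}(y_n') - M |J'| \int_0^1 \phi_{1,\ell}.$$
By (c), $|Z_{\ell}|$ is at most the sum of the errors of at most $b$ boxes $I \times J'$ with $I$ elementary. Since $M$ is a power of $b$, the last statement of Lemma \ref{lem:box} applies with $\nu = d-1 \geq 1$ and gives
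$$ |Z_{\ell}| \leq c_1 m^{d-2}.$$
The variable $Z_{\ell}$ is $\mathcal{F}_{1,\ell}$-measurable. Lemma \ref{lem:owen} and (b) show that $\E Z_0 = 0$ and that $\E[Z_{\ell} \mid \mathcal{F}_{1,\ell-1}] = 0$ for $\ell \geq 1$.

The blocks are independent. Revealing them one after the other, we see that the total counting error $S(u)$ of the complete blocks is a sum of at most $m(m+1) w(m)$ martingale differences, each bounded by $c_1 m^{d-2}$. Consequently,
$$ \Prob\left( |S(u)| > A \sqrt{w(m)} \cdot m^{d-1/2} \right) \leq 2 \exp\left( - \frac{A^2 m}{4 c_1^2} \right).$$
With $A^2 = 4c_1^2 (c_0+2)$, the sum of these probabilities over $u \in \Gamma$ is at most $2N^{-2}$. At most one block is incomplete. It is an initial segment of a $(0,d)$-sequence in base $b$ and contributes at most $\Delta_{b,d}(N)$. By the Borel--Cantelli Lemma, almost surely and for all large $N$,
$$ \Delta_N(x) \leq \Delta_{b,d}(N) + A \sqrt{w(m)} \cdot m^{d-1/2} + d. \qedhere$$
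\end{proof}

\end{document}
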